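\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}

\title{Amalgams of chiral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ and $\cL$ be compatible regular or chiral $d$-polytopes that are lattices. We prove that there is an infinite regular or chiral $(d+1)$-polytope with facets $\K$ and vertex-figures $\cL$ whenever $1/g(\K)+1/g(\cL^*)\le 1/2$, where the girth $g$ generalizes the number of sides of a polygon. We also obtain finite amalgams of chiral toroidal maps, and finite self-dual chiral polytopes of every rank at least $4$.
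\end{abstract}

\section{Introduction}

Much of the theory of abstract polytopes concerns the assembly of symmetric polytopes from pieces of lower rank. In the \emph{extension problem} only the facets are prescribed. Schulte and Weiss \cite{free} showed that a chiral polytope with regular facets is always the facet of an infinite chiral polytope, and Cunningham and Pellicer \cite{CP} showed that a finite one has a finite chiral extension. Neither construction allows the vertex-figures to be chosen.

The \emph{amalgamation problem} prescribes both: given $d$-polytopes $\K$ and $\cL$, is there a regular or chiral $(d+1)$-polytope with facets $\K$ and vertex-figures $\cL$? If so, there is a universal one, denoted by $\{\K,\cL\}$. Problems 8--13 of \cite{problems} ask for classes of pairs for which it exists, and for conditions deciding whether it is finite. Existence can fail even when the vertex-figures of $\K$ match the facets of $\cL$, as it does for the torus map $\{4,4\}_{(3,0)}$ and the hemicube. For regular polytopes there are positive results under special hypotheses on the groups, such as the flat amalgamation property (see \cite[Chapters 4 and 8]{ARP}). For chiral polytopes, most of what is known concerns locally toroidal polytopes of rank $4$ (see \cite{Goerner, linear}).

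In this paper we give a criterion that applies in every rank and is checked on $\K$ and $\cL$ separately. Say that two faces \emph{meet} if they have a common vertex. A \emph{belt} of length $m\ge3$ is a cyclic sequence of $m$ faces, with no vertex common to all of them, in which two members meet if and only if they are consecutive. If the polytope $\K$ is a lattice, its \emph{girth} $g(\K)$ is the least length of a belt ($\infty$ if there is none). We write $\cL^*$ for the dual of $\cL$, and we call a pair \emph{compatible} if it satisfies the standard necessary conditions recalled in Section~\ref{s:polytopes}.

\begin{theorem}\label{t:main}
Let $\K$ and $\cL$ be compatible regular or chiral $d$-polytopes, $d\ge2$, that are lattices. If
\begin{equation}\label{e:girth}
\frac1{g(\K)}+\frac1{g(\cL^*)}\le\frac12,
\end{equation}
then the universal polytope $\{\K,\cL\}$ exists and is infinite. It is chiral if $\K$ or $\cL$ is chiral, and regular otherwise.
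\end{theorem}

A $p$-gon has girth $p$, so for $d=2$ this is the classical condition for $\{p,q\}$ to be infinite. In particular, (\ref{e:girth}) cannot be replaced by a weaker condition on the two girths. In rank $4$ the theorem applies to any two compatible maps of types $\{p,q\}$ and $\{q,r\}$ with $p,r\ge4$ and face-width at least $4$, whatever their positive genera. It gives partial answers to Problems 9--13 and 19 of \cite{problems}.

Theorem~\ref{t:main} does not say whether a \emph{finite} polytope with these facets and vertex-figures exists, and we leave that open in general. We prove it for all large toroidal maps of type $\{4,4\}$, and for a family of chiral polytopes in each rank. The second family yields the following.

\begin{theorem}\label{t:selfdual}
In every rank at least $4$ there are infinitely many finite properly self-dual chiral polytopes, and infinitely many finite improperly self-dual ones, all with chiral facets.
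\end{theorem}

Condition (\ref{e:girth}) is a form of non-positive curvature. When $\cL$ is a cross-polytope it becomes Gromov's flag condition (see \cite{BH}), and when $\cL$ is a simplex it becomes the $6$-largeness of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. The case in which both girths are at least $4$ was suggested by the lattice and flag conditions that Haettel \cite{Haettel} uses to put non-positively curved metrics on ordered simplicial complexes. Our proof is combinatorial. It uses diagrams with labelled corners, as in \cite{Howie}, and the lens argument from Steinitz's theorem \cite[Section 13.1]{Grunbaum}, which also appears in the theory of cube complexes \cite{Sageev}.

Section~\ref{s:polytopes} contains the background, and Section~\ref{s:diagrams} develops the diagrams. Theorem~\ref{t:main} is proved in Section~\ref{s:main}. We apply it to maps in Section~\ref{s:maps}, and we construct the examples of arbitrary rank in Section~\ref{s:examples}.

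\section{Regular and chiral polytopes}\label{s:polytopes}

We follow \cite{ARP} and \cite{chiral}, except that groups act on the left. A polytope is \emph{regular} if its automorphism group is transitive on flags, and \emph{chiral} if there are two flag orbits and adjacent flags lie in different orbits. A chiral polytope is always taken with a chosen flag orbit, that is, as one of its two enantiomorphic forms.

Let $W$ be the group generated by involutions $\rho_0,\dots,\rho_d$, subject only to $(\rho_i\rho_j)^2=1$ for $|i-j|\ge2$. It is the automorphism group of the universal $(d+1)$-polytope $\U$. Its even subgroup $W^+$ is generated by the elements $\sigma_i=\rho_{i-1}\rho_i$, with defining relations $(\sigma_i\cdots\sigma_j)^2=1$ for $i<j$. Let $v$ and $F$ be the base vertex and base facet of $\U$.

Two $d$-polytopes $\K$ and $\cL$ are \emph{compatible} in either of the following situations.
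\begin{itemize}
\item Both are regular, and the vertex-figures of $\K$ are isomorphic to the facets of $\cL$. We then put $\G=W$.
\item One is chiral and the other is chiral or orientably regular, the vertex-figures of $\K$ and the facets of $\cL$ agree as enantiomorphic forms, and the facets of $\K$ and the vertex-figures of $\cL$ are regular. We then put $\G=W^+$.
\end{itemize}
The regularity requirement in the second situation is necessary by \cite[Proposition 9]{chiral}.

Let $\G_F$ and $\G_v$ be the stabilizers of $F$ and $v$ in $\G$. Then $\K$ is the quotient of $F$ by a normal subgroup $N_F$ of $\G_F$, and $\cL$ is the quotient of the vertex-figure at $v$ by a normal subgroup $N_v$ of $\G_v$. Conjugating in $\G$, we get subgroups $N_E$ and $N_u$ for every facet $E$ and every vertex $u$ of $\U$. Compatibility gives
\begin{equation}\label{e:compatible}
N_E\cap\G_u=N_u\cap\G_E\qquad\text{whenever }u\le E.
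\end{equation}
Put $A=\G_F/N_F$ and $B=\G_v/N_v$. By (\ref{e:compatible}), the images of $\G_F\cap\G_v$ in $A$ and $B$ can be identified with a single group $C$. Let $G$ be the quotient of $\G$ by the normal closure of $N_F\cup N_v$.

The next lemma follows from \cite[Proposition 2E16]{ARP} in the regular case and from \cite[Theorem 1 and Lemma 10]{chiral} in the chiral case.

\begin{lemma}\label{l:polytope}
Suppose that $A$ and $B$ embed in a quotient of $G$, and that their images intersect exactly in $C$. Then this quotient is the automorphism group of a polytope with facets $\K$ and vertex-figures $\cL$, which is regular if $\G=W$ and chiral otherwise. If the quotient is $G$ itself, the polytope is $\{\K,\cL\}$.
\end{lemma}

We shall have to lift configurations from $\K$ to $F$. Part (b) of the following lemma is where the regularity of the facets of $\K$ is used.

\begin{lemma}\label{l:chains}
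\textup{(a)} A lift to $F$ of part of a chain of $\K$ extends to a lift of the whole chain. Any two lifts of a chain are related by an element of $N_F$.

\textup{(b)} Let $u,u'\le x\le F$, where $u$ and $u'$ are vertices with the same image in $\K$. Then $u'=nu$ for some $n$ that fixes every face $y\ge x$ and lies in $N_E$ for every facet $E\ge x$.
\end{lemma}

\begin{proof}
The flags of $\K$ are the $N_F$-orbits of flags of $F$. Two flags of $\K$ containing a given chain are joined by a sequence of adjacent flags containing it, and such a sequence lifts to $F$. This proves (a).

For (b), let $i$ be the rank of $x$. The case $i=0$ is trivial and the case $i=d$ follows from (a), so let $0<i<d$. Take flags $\Phi\ni u$ and $\Psi\ni u'$ of $\U$ that contain $x$ and $F$ and agree in all ranks at least $i$. Their images in $\K$ also agree in rank $0$, so we may alter $\Psi$ in ranks $1,\dots,i-1$ until the images coincide. Then $\Psi=n\Phi$ with $n\in N_F$.

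Let $\tau_0,\dots,\tau_d$ be the distinguished generators of $W$ with respect to $\Phi$. The element $n$ lies in $H=\langle\tau_0,\dots,\tau_{i-1}\rangle$. This group commutes with $H'=\langle\tau_{i+1},\dots,\tau_d\rangle$, and so it fixes every face above $x$. Since the $i$-faces of $\K$ are regular, $N_F\cap H$ is normal in $H$. Every facet $E\ge x$ has the form $hF$ with $h\in H'$. Both $h$ and $h\tau_0$ map $F$ to $E$ and normalize $N_F\cap H$, and one of them lies in $\G$. Hence $n\in N_E$.
\end{proof}

Note that $g(\K)\ge4$ means that any three pairwise meeting faces have a common vertex. To prove infiniteness we need faces that are far apart.

\begin{lemma}\label{l:far}
Let $\K$ be a polytope that is a lattice.

\textup{(a)} If $g(\K)\ge4$, then some two vertices of $\K$ lie in no common facet.

\textup{(b)} If $g(\K)\ge6$, then for every facet $f$ there is a facet $f''$ such that no proper face meets both $f$ and $f''$.
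\end{lemma}

\begin{proof}
Both parts are clear in rank $1$. Their hypotheses pass to facets, so we use induction on the rank.

(a) Take a facet $h$ and vertices $u,u'$ with $u\vee u'=h$. By the diamond condition, the top element of the vertex-figure at $u$ is the join of its atoms. Hence there is an edge $e\not\le h$ through $u$. Let $w$ be its other vertex. The faces $e$, $h$ and $u'\vee w$ meet pairwise, so they have a common vertex, which must be $e\wedge h=u$. Thus $u'\vee w$ contains both $h$ and $w$, and is not a proper face.

(b) Let $h$ be a facet adjacent to $f$, and put $e=f\wedge h$. Choose a facet $e'$ of $h$ such that no proper face of $h$ meets both $e$ and $e'$. Let $f'$ be the other facet of $\K$ through $e'$. Then $f$ and $f'$ do not meet, since otherwise $f,h,f'$ would have a common vertex.

Suppose that a proper face $x$ meets both $f$ and $f'$. As $(f,h,f',x)$ is not a belt, $x$ meets $h$. Then $x\wedge h$ meets both $e$ and $e'$, and so $x=h$. Thus $h$ is the only proper face meeting both $f$ and $f'$.

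Repeat the construction inside $f'$. This gives a facet $f''$, adjacent to $f'$ and not meeting $h$, such that $f'$ is the only proper face meeting both $h$ and $f''$. Since $f''\ne h$, it does not meet $f$. A proper face $x$ meeting $f$ and $f''$ would differ from $h$ and $f'$, and so would meet neither of them. Then $(f,h,f',f'',x)$ would be a belt of length $5$.
\end{proof}

\section{Diagrams}\label{s:diagrams}

In this section and the next, $\K$ and $\cL$ are compatible lattices. Every statement about $\K$ and $A$ has a dual about $\cL^*$ and $B$.

A \emph{frame} for an incident vertex--facet pair of $\U$ is an element of $\G$ that maps $(v,F)$ to that pair. If two pairs with frames $k$ and $k'$ share their facet, then $k^{-1}k'\in\G_F$. If they share their vertex, then $k^{-1}k'\in\G_v$. So a closed walk of alternating vertices and facets, with a frame on each step, spells a cyclic word whose letters lie alternately in $A$ and $B$. All our words are of this alternating kind, and letters equal to $1$ are allowed. Changing one frame replaces two consecutive letters $s,t$ by $sc,c^{-1}t$ with $c\in C$. We call this a \emph{shift}.

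A \emph{square} is a word spelled by a closed walk $u,E,u',E'$ for which there is a face $x$, called a \emph{carrier}, with $u,u'\le x\le E,E'$. We allow $u=u'$ and $E=E'$. Equivalently, $(a,b,a',b')$ is a square if it has a \emph{lift} $(\alpha,\beta,\alpha',\beta')$, with entries alternately in $\G_F$ and $\G_v$, such that
\[
\alpha\beta\alpha'\beta'=1\qquad\text{and}\qquad v,\,\alpha v\le x\le F,\,\alpha\beta F
\]
for some face $x$. The image of $x$ in $\K$ is a \emph{trace} of the square at the letter $a$.

\begin{lemma}\label{l:relift}
Let $(a,b,a',b')$ be a square, and let $\tilde\alpha\in\G_F$ be a lift of $a$. Let $\tilde x\le F$ be a lift of a trace at $a$, with $v,\tilde\alpha v\le\tilde x$. Then the square has a lift with first entry $\tilde\alpha$ and carrier $\tilde x$.
\end{lemma}

\begin{proof}
Start with a lift $(\alpha,\beta,\alpha',\beta')$ whose carrier $x$ gives the trace in question. We modify it three times.

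By Lemma~\ref{l:chains}(a), some $m\in N_F\cap\G_v$ maps $x$ to $\tilde x$. By (\ref{e:compatible}), $(m\alpha,\beta,\alpha',\beta'm^{-1})$ is another lift, so we may assume that $x=\tilde x$.

Next, Lemma~\ref{l:chains}(b) gives $n\in N_F\cap N_{\alpha\beta F}$ with $n\alpha v=\tilde\alpha v$. Then
\[
\bigl(n\alpha,\ \beta,\ (\alpha\beta)^{-1}n^{-1}(\alpha\beta)\,\alpha',\ \beta'\bigr)
\]
is a lift with the same carrier, so we may assume that $\alpha v=\tilde\alpha v$.

Finally, $m'=\alpha^{-1}\tilde\alpha$ lies in $N_F\cap\G_v$, and $(\tilde\alpha,m'^{-1}\beta,\alpha',\beta')$ is the required lift.
\end{proof}

Consider a finite connected bipartite plane graph with at least one edge, multiple edges being allowed. To avoid confusion with polytopes, we call its vertices \emph{$A$-nodes} and \emph{$B$-nodes}, and its bounded regions \emph{cells}. Label each corner with an element of $A$ or $B$, according to its node. The label is inverted when the corner is traversed in the opposite direction. The labelled graph is a \emph{diagram} if
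\begin{itemize}
\item the labels around each node have product $1$, and
\item each cell has four corners, and their labels form a square.
\end{itemize}
The corners of the unbounded region are called \emph{outer}. Their labels spell the \emph{boundary word}, which we consider up to shifts. A node with no outer corner is \emph{inner}.

Cells with two corners, labelled $(c,c^{-1})$ with $c\in C$, will appear temporarily. Such a cell is removed by deleting one of its edges and multiplying the labels of the corners that merge. This only shifts the word of the neighbouring region.

\begin{lemma}\label{l:vankampen}
Every word that is trivial in $G$ is the boundary word of a diagram.
\end{lemma}

\begin{proof}
The group $G$ is obtained from $A*_CB$ by adding the single relator $(\rho_0\cdot\rho_d)^2$, or $(\sigma_1\cdot\sigma_2\cdots\sigma_d)^2$ in the chiral case. This relator is a square, with the base edge of $\U$ as carrier. Hence every trivial word arises from $(1,1)$, the boundary word of a single edge, by shifts, insertions of squares, and replacements of a letter $st$ by $s,1,t$ or conversely.

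A shift or an insertion is realized by attaching a cell with two or four corners along a boundary edge. To replace $st$ by $s,1,t$ we attach a pendant edge. For the converse we join the ends of three consecutive boundary edges by a new edge, forming a cell labelled with the square $(s,1,s^{-1},1)$. At the end we remove the cells with two corners.
\end{proof}

The girth enters through the next lemma.

\begin{lemma}\label{l:remove}
Let $z$ be an inner $A$-node of degree $m<g(\K)$ whose corners lie in $m$ different cells. Then there is a diagram with the same boundary word and one $A$-node fewer. If $m\le2$, it also has one cell fewer. If $m=3$, it is obtained by replacing $z$ with a $B$-node joined to the other three nodes of the surrounding hexagon.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_m$ be the labels around $z$. Let $u_0$ be the base vertex of $\K$ and put $u_i=a_1\cdots a_iu_0$, so that $u_m=u_0$. Let $x_i$ be the image under $a_1\cdots a_{i-1}$ of a trace of the $i$-th square at $a_i$. Then $u_{i-1},u_i\le x_i$.

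If $m=1$, then $a_1=1$, and by Lemma~\ref{l:relift} the square has a lift $(1,\beta,\alpha',\beta')$. Thus $\alpha'=(\beta'\beta)^{-1}\in\G_F\cap\G_v$. Deleting $z$ leaves a cell labelled $(c,c^{-1})$, which we remove.

If $m=2$, then $y=x_1\wedge x_2$ contains $u_0$ and $u_1$. Lift it to $\tilde y\ge v$, lift $x_1$ and $x_2$ to faces above $\tilde y$, and lift $a_1$ to an element $\alpha$ with $\alpha v\le\tilde y$. By Lemma~\ref{l:relift}, the two squares are spelled by walks $v,F,\alpha v,E_1$ and $\alpha v,F,v,E_2$ with $E_1,E_2\ge\tilde y$. Both walks use the frame $1$ on $(v,F)$ and the frame $\alpha$ on $(\alpha v,F)$. Deleting $z$ leaves a cell whose word is spelled by $v,E_1,\alpha v,E_2$. This is a square with carrier $\tilde y$.

If $m=3$, then $x_1,x_2,x_3$ have a common vertex $w$. Put $y_i=x_i\wedge x_{i+1}$, with indices modulo $3$, so that $w,u_i\le y_i$. Lift $y_0$ to $\tilde y_0\ge v$, and lift $w$ to $\tilde w\le\tilde y_0$. Using Lemma~\ref{l:chains}(a), choose in turn lifts
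\[
\tilde y_0\le\tilde x_1\ge\tilde y_1\le\tilde x_2\ge\tilde y_2\le\tilde x_3\ge\tilde y_3,
\]
all containing $\tilde w$. By the same lemma, some $n\in N_F$ fixes $\tilde w$ and maps $\tilde y_0$ to $\tilde y_3$. By (\ref{e:compatible}), $n\in N_{\tilde w}$.

Choose lifts $k_i\in\G_F$ of $a_1\cdots a_i$ with $v_i:=k_iv\le\tilde y_i$, taking $k_0=1$ and $k_3=n$. By Lemma~\ref{l:relift}, the $i$-th square is spelled by a walk $v_{i-1},F,v_i,E_i$ with $E_i\ge\tilde x_i$, whose first two frames are $k_{i-1}$ and $k_i$. Put $E_4=nE_1$. For $i=1,2,3$, the closed walk
\[
\tilde w,\ E_i,\ v_i,\ E_{i+1}
\]
has carrier $\tilde y_i$. Keep the existing frames, choose frames $h_i$ for $(\tilde w,E_i)$ when $i\le3$, and transport the frames at $E_1$ to $E_4$ by $n$. We label the three new cells with the squares spelled by these walks. The product around each node of the hexagon is unchanged. The product around the new node is the image of $h_1^{-1}nh_1\in N_v$, and so it is $1$.

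If $m\ge4$, then two non-consecutive faces $x_i$ and $x_j$ have a common vertex $w$. Fix $a\in A$ with $au_0=w$. For each of the $i$-th and $j$-th squares, take a walk $u,F,u',E$ spelling it, translated so that its first frame is a lift of the product of the preceding labels at $z$. Choose a lift $\tilde w$ of $w$ in its carrier, and split the walk into $u,F,\tilde w,E$ and $\tilde w,F,u',E$. Give $(\tilde w,F)$ a frame that lifts $a$, and give $(\tilde w,E)$ any frame.

This divides each of the two cells by a new $B$-node of degree $2$. The labels at $z$ between the two new edges have product $1$ on either side. We may therefore cut along these two edges and reglue the other way, so that $z$ splits into two nodes and the two new $B$-nodes merge. Both parts of $z$ have degree less than $m$, and they lie in no common cell. We remove them by induction.
\end{proof}

\section{Amalgams of chiral polytopes}\label{s:main}

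Assume now that (\ref{e:girth}) holds. Up to duality there are two cases, and in each we define the \emph{size} of a diagram.
\begin{itemize}
\item[I.] $g(\K)\ge4$ and $g(\cL^*)\ge4$. The size is the number of cells.
\item[II.] $g(\K)\ge6$. The size is the pair (number of $A$-nodes, number of cells), ordered lexicographically.
\end{itemize}
Call a node \emph{exposed} if it has exactly one outer corner and at most one other corner.

\begin{proposition}\label{p:exposed}
Among the diagrams of least size with a given boundary word, there is one with an exposed node. If the word has length $2$, that diagram can be taken to be a single edge.
\end{proposition}

\begin{proof}
Let $D$ be a diagram of least size.

\emph{Case I.} Enclose $D$ in a circle. In each cell, join the midpoints of opposite edges by two crossing segments. From each side of an edge that faces the unbounded region, draw a segment out to the circle. The segments link up into curves which, together with the circle, form a connected set. They cut the disc into regions, one for each node of $D$.

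An inner node of degree $m$ corresponds to an $m$-gon. The move of Lemma~\ref{l:remove} for $m=3$ pushes one side of a triangular region across the opposite crossing. We call this a \emph{flip}. Flips preserve the size and are available at nodes of both kinds. By minimality, no sequence of flips can produce an inner monogon, or an inner bigon with two distinct crossings.

A \emph{lens} is a closed disc bounded by a simple closed curve that runs along the curves and the circle and turns at most twice. The whole disc is a lens, so there is a lens $R$ that is minimal under inclusion. Call the portions of curves passing through the interior of $R$ \emph{strands}. We would get a smaller lens from a strand that is closed or crosses itself, from a strand with both ends on the same closed side of $R$, or from two strands that cross twice. If $R$ had fewer than two turns, it would therefore have no strands, and by connectedness it would be an inner monogon. So $R$ has two sides, every strand runs from one side to the other, and two strands cross at most once.

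Let $s$ be a side of $R$ that is not on the circle, and suppose that some strands cross. Consider the triangles formed by $s$ and two strands in which at least one of the two strand sides is uncrossed. One is found by following a strand from $s$ to its first crossing. Take a minimal such triangle. If its other strand side were crossed, the strand crossing it nearest to $s$ would have to end on the base, and would give a smaller such triangle. So neither strand side is crossed, and the triangle is a region. Flipping it moves one crossing out of $R$. After finitely many flips the strands are disjoint.

If neither side of $R$ is on the circle, we flip the strands out one at a time across a tip of $R$. This leaves an inner bigon, which is impossible. So one side of $R$ is on the circle. If there are no strands, $R$ corresponds to an exposed node of degree $1$. Otherwise the strand nearest to a tip cuts off a triangle, which corresponds to an exposed node of degree $2$. When the boundary word has length $2$, only two segments reach the circle, so there are no strands. The boundary then runs twice along one edge, and that edge is the whole diagram.

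\emph{Case II.} Give each corner of a cell the angle $\pi/3$ at an $A$-node and $2\pi/3$ at a $B$-node. Each cell then has angle sum $2\pi$. Let $D'$ be a union of cells bounded by a simple closed curve, and suppose that no cell of $D'$ has two corners at the same node. By Lemma~\ref{l:remove} and minimality, the $A$-nodes in the interior of $D'$ have degree at least $6$, and the $B$-nodes have degree at least $3$. So the total angle at each of them is at least $2\pi$.

Let $\theta(z)$ be the angle of $D'$ at a boundary node $z$. Euler's formula gives $\sum(\pi-\theta(z))\ge2\pi$. The two kinds of node alternate along the boundary, so this reads
\[
\sum_{A\text{-nodes}}\Bigl(\frac{2\pi}3-\theta(z)\Bigr)+\sum_{B\text{-nodes}}\Bigl(\frac{4\pi}3-\theta(z)\Bigr)\ge2\pi .
\]
Each term is at most $2\pi/3$, and it is positive only if $z$ has a single corner in $D'$. Hence at least three boundary nodes of $D'$ have a single corner in $D'$.

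Suppose that some cell of $D$ has two corners at the same node. There are no inner nodes of degree $1$, so this cell surrounds a disc $D'$ bounded by two edges. An innermost such disc contradicts what we have just proved. Thus there is no such cell.

Finally, $D$ is a tree-like union of discs and edges. Take a piece that is attached to the rest at no more than one node. If it is an edge, it has an exposed end. If it is a disc, at least two of its three special nodes are exposed. A disc cannot have only two boundary nodes, so a boundary word of length $2$ forces $D$ to be a single edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $a\in A$ and $b\in B$ satisfy $ab=1$ in $G$. By Lemma~\ref{l:vankampen} and Proposition~\ref{p:exposed}, the word $(a,b)$ is obtained from $(1,1)$ by shifts. Hence $a$ and $b$ are inverse elements of $C$. It follows that $A$ and $B$ embed in $G$ and intersect in $C$. By Lemma~\ref{l:polytope}, the polytope $\Po=\{\K,\cL\}$ exists.

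It remains to show that $\Po$ is infinite. A \emph{track} is a sequence $F_0,y_0,F_1,y_1,\dots$ of faces of $\Po$ such that
\begin{itemize}
\item[(i)] $F_i$ and $F_{i+1}$ are distinct facets, and $y_i$ is a maximal common face of them, of rank at least $0$;
\item[(ii)] no face strictly below $F_i$ meets both $y_{i-1}$ and $y_i$.
\end{itemize}
There is an infinite track. In Case I we take the $y_i$ to be vertices, and use Lemma~\ref{l:far}(a) alternately in $\K$ and $\cL^*$, together with vertex-transitivity. In Case II we take the $y_i$ to be $(d-1)$-faces and use Lemma~\ref{l:far}(b).

Suppose that $\Po$ is finite. Then some triple $(F_i,y_i,F_{i+1})$ repeats, so there is a closed track. Choosing vertices $v_i\le y_i$ gives a closed walk $F_0,v_0,F_1,v_1,\dots$ in $\Po$. With frames taken in $G$, this walk spells a word that is trivial in $G$, and so it has a diagram. Choose the vertices and the diagram so that the size is least. By Proposition~\ref{p:exposed} we may assume that there is an exposed node $z$.

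If $z$ has degree $1$, then $F_i=F_{i+1}$ or $v_{i-1}=v_i$ for some $i$, contrary to (i) or (ii). So $z$ has degree $2$. The square at $z$ is spelled by a walk in $\U$ with a carrier. After translation, this walk projects to a closed walk in $\Po$, with a carrier $x$, that contains the two steps at $z$.

If $z$ corresponds to $v_i$, the walk is $v_i,F_i,v',F_{i+1}$. The vertex-figure at $v_i$ is a lattice, so (i) gives $v'\le x\le y_i$. If $z$ corresponds to $F_i$, the walk is $v_{i-1},F_i,v_i,F'$, and (ii) gives $x=F_i=F'$. In both cases, deleting $z$ gives a smaller diagram for the same track, with $v_i$ replaced by $v'$ in the first case. This contradiction completes the proof.
\end{proof}

\section{Amalgamating chiral maps}\label{s:maps}

Here we consider finite regular or chiral polyhedra on orientable surfaces of positive genus. The \emph{face-width} $\operatorname{fw}(\K)$ is the least number of closed $2$-faces whose union contains a non-contractible closed curve. It is invariant under duality.

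\begin{lemma}\label{l:width}
If $\K$ has type $\{p,q\}$ and $\operatorname{fw}(\K)\ge3$, then $\K$ is a lattice and $g(\K)\ge\min\{p,\operatorname{fw}(\K)\}$.
\end{lemma}

\begin{proof}
A connected union of fewer than $\operatorname{fw}(\K)$ closed $2$-faces lifts homeomorphically to the plane tessellation $\{p,q\}$, which is a lattice. So $\K$ is a lattice, and it is enough to show that a belt $x_1,\dots,x_m$ of the tessellation has $m\ge p$.

Give every $2$-face the metric of a regular Euclidean $p$-gon, with angle $\theta=\pi-2\pi/p$. Since $q\theta\ge2\pi$, the plane becomes a CAT(0) space. The sets $x_i\cap x_{i+1}$ are pairwise disjoint, and no member of the belt contains another. Take a shortest closed polygon with one corner in each of these sets, in order.

If $x_i\cap x_{i+1}$ is a vertex, the two faces are separated there by at least one $2$-face on each side, so the angle of the polygon is at least $\theta$. Otherwise $x_i\cap x_{i+1}$ is an edge between two $2$-faces. By minimality, the angle measured across this edge is at least $\pi$. If the corner is an end of the edge, the angle measured the other way round includes a whole $2$-face. So every angle is at least $\theta$. The angles of an $m$-gon in a CAT(0) space sum to at most $(m-2)\pi$, and therefore $m\ge p$.
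\end{proof}

\begin{corollary}\label{c:maps}
Let $\K$ and $\cL$ be compatible polyhedra of positive genus, of types $\{p,q\}$ and $\{q,r\}$. Then $\{\K,\cL\}$ exists and is infinite in each of the following cases:
\begin{itemize}
\item[(a)] $p$, $r$, $\operatorname{fw}(\K)$ and $\operatorname{fw}(\cL)$ are all at least $4$;
\item[(b)] $p\ge6$, $\operatorname{fw}(\K)\ge6$ and $\operatorname{fw}(\cL)\ge3$.
\end{itemize}
\end{corollary}

For $b,c\ge0$, the map $\{4,4\}_{(b,c)}$ has face-width $\max\{b,c\}$. When $b^2+c^2$ is an odd prime, the finite extension of this map found in \cite{CP} has type $\{4,4,2(b^2+c^2-2)\}$. Combining Corollary~\ref{c:maps} with results on cube complexes, we obtain finite extensions of type $\{4,4,4\}$ with prescribed vertex-figures.

\begin{theorem}\label{t:tori}
There is a constant $w$ with the following property. If $\K$ and $\cL$ are regular or chiral toroidal maps of type $\{4,4\}$ and face-width at least $w$, not both regular, then infinitely many finite chiral $4$-polytopes have facets $\K$ and vertex-figures $\cL$.
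\end{theorem}

\begin{proof}
The group $\Lambda=[4,4,4]^+$ is a lattice in the isometry group of hyperbolic $3$-space. Its cusp groups are the vertex and facet stabilizers, and $G$ is obtained from $\Lambda$ by killing a normal subgroup of finite index in each.

By \cite[Theorem 1.1]{CF}, applied to a torsion-free subgroup of finite index, any two points at infinity are separated by the limit circle of a closed quasi-Fuchsian surface subgroup of $\Lambda$. By \cite[Theorem 2.6]{EG1}, $\Lambda$ then acts relatively geometrically on the CAT(0) cube complex dual to finitely many of these subgroups. In particular, every infinite cell stabilizer has finite index in a cusp group.

The hyperplane stabilizers contain no parabolic elements, so edge stabilizers are finite, and an infinite group fixes at most one vertex. A cusp group therefore fixes any vertex fixed by one of its normal subgroups of finite index. Thus every infinite cell stabilizer is a whole cusp group.

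By \cite[Section 4]{EG2}, a quotient of the above kind is hyperbolic and virtually special, provided that the killed subgroups lie in the infinite cell stabilizers and avoid a certain finite set of non-trivial elements. The first condition is automatic here, and the second holds when $w$ is large. So $G$ is residually finite. For $w\ge4$, Corollary~\ref{c:maps} shows that $G$ is infinite and that $A\cap B=C$. Hence $G$ has arbitrarily large finite quotients in which the finite set $A\cup B$ embeds, and Lemma~\ref{l:polytope} applies to each of them.
\end{proof}

\section{Examples in every rank}\label{s:examples}

We now construct finite chiral polytopes of every rank $d\ge3$ to which Theorem~\ref{t:main} applies, and we prove Theorem~\ref{t:selfdual}. The examples are abelian covers of Danzer's polytopes $2^\M$ (see \cite[Section 8D]{ARP}). Abelian covers were used to build chiral polytopes of small rank in \cite{CZ}, and the idea of mixing a chiral polytope with its dual comes from \cite{Cunningham}.

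Put $n=d-2$, and fix $s\ge2n+10$ and an odd prime $\ell$. Let $\M$ be the cubic toroid with vertex set $V=\Z_s^n$, which is an $s$-gon if $n=1$. It is a self-dual, orientably regular lattice of rank $d-1$, and we number the generators of $\G(\M)$ from $1$ to $d-1$. Let $X$ be the set of all vertices and facets of $\M$, and put
\[
Q=\Z_2^X\rtimes\G(\M).
\]
Map $W$ onto $Q$ by sending $\rho_0$ and $\rho_d$ to the basis vectors indexed by the base vertex and base facet of $\M$, and the other $\rho_i$ to the generators of $\G(\M)$. The kernel $N_0$ lies in $\G=W^+$.

The image of $\langle\rho_0,\dots,\rho_{d-1}\rangle$ is $\Z_2^V\rtimes\G(\M)$, the group of $2^\M$. The non-empty faces of $2^\M$ are the subcubes of $\Z_2^V$ whose directions form the vertex set of a face of $\M$. Hence $2^\M$ is a lattice. Pairwise intersecting subcubes have a common point, so $g(2^\M)\ge4$.

A word in the $\rho_i$ traces a path in the cube $\Z_2^X$, given by the first coordinates of the images of its initial segments. For $u\in V$, let $J(u)\subseteq X$ consist of the facets containing $u$ and all their vertices other than $u$. Suppose that $u\in S\subseteq X\setminus J(u)$. Define a function $c_{u,S}$ from the directed edges of the cube to $\Z_\ell$ as follows. The edge leaving $\varepsilon$ in direction $u$ has value
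\[
\chi_S(\varepsilon)=(-1)^{\sum_{x\in S}\varepsilon_x},
\]
and edges in other directions have value $0$. Reversing an edge changes the sign of its value. The sum around a $4$-cycle with directions $u$ and $x$ is $0$ if $x\notin S$, and $\pm2$ if $x\in S$. In particular, the sum vanishes along the paths traced by the relators of $W$. Summing along paths therefore defines a homomorphism $N_0\to\Z_\ell$, which we also call $c_{u,S}$.

Take the vertices $w=0$ and $u=(5,6,\dots,n+4)$, and put
\[
S=\{u\}\cup J(w),\qquad T=X\setminus S,\qquad c^\pm=c_{u,S}\pm c_{w,T}.
\]
The character $\chi_S\chi_T$ is the parity character of $\Z_2^X$. So, up to sign, even translations of the cube preserve $c^+$ and $c^-$, and odd translations interchange them. The conjugates of $c^+$ under $W^+$ are thus the homomorphisms $\pm\gamma c^{\operatorname{sgn}\gamma}$, where $\gamma\in\G(\M)$ and $\operatorname{sgn}\gamma$ is $+$ exactly for rotations. Let $N\le N_0$ be the intersection of their kernels. It is normal and of finite index in $W^+$.

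\begin{proposition}\label{p:example}
The group $\G_F/(N\cap\G_F)$ is the automorphism group of a finite chiral $d$-polytope $\K$ with regular facets and vertex-figures $\M$. Moreover, $\K$ is a lattice and $g(\K)\ge4$.
\end{proposition}

\begin{proof}
Words in $\rho_1,\dots,\rho_d$ move only in directions indexed by facets. Hence
\begin{equation}\label{e:vertex}
N_0\cap\G_v\le N.
\end{equation}
Words in $\rho_0,\dots,\rho_{d-2}$ move only in directions indexed by the vertices of one facet. All our functions sum to zero around the $4$-cycles of that subcube, so $N_0\cap\langle\rho_0,\dots,\rho_{d-2}\rangle\le N$ as well.

Our group therefore maps onto the rotation group of $2^\M$, injectively on the facet and vertex-figure subgroups. The intersection condition is inherited through such a map. We get a polytope $\K$ and a covering $\K\to2^\M$ that is an isomorphism on each facet and each vertex-figure.

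Let $x$ and $x'$ be proper faces of $\K$ with a common vertex. In the vertex-figure there, the greatest common face of their images lifts to a face $y\le x,x'$. Since $x$ maps isomorphically, $y$ is the greatest common face of $x$ and $x'$. Hence $\K$ is a lattice. If three proper faces meet pairwise, their images have a common vertex. It has a unique lift in each of the three faces, and by what we have just shown these lifts coincide. Hence $g(\K)\ge4$.

It remains to prove chirality. We have $S\cap V=\{u\}\cup(\{-1,0,1\}^n\setminus\{0\})$. An automorphism of $\M$ preserving this set fixes both $u$ and $0$, and so is the identity. Also $|S\cap V|<|V|/2$. The $2|\G(\M)|$ sets $\gamma S\cap V$ and $\gamma T\cap V$ are therefore distinct.

Restrict the homomorphisms $\gamma c_{u,S}$ and $\gamma c_{w,T}$ to $N_0\cap\G_F$. Each restriction is non-zero, as it takes the value $\pm2$ on a suitable $4$-cycle of $\Z_2^V$. They are eigenvectors of $\Z_2^V$ with distinct characters, so they are linearly independent. In particular, the restriction of $c^-$ is not in the span of the restrictions of the $\gamma c^{\operatorname{sgn}\gamma}$. So $c^-$ does not vanish on $N\cap\G_F$. But up to sign $c^-$ is the conjugate of $c^+$ by $\rho_0$. Thus $\rho_0$ does not normalize $N\cap\G_F$, and $\K$ is chiral.
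\end{proof}

Since $\M$ is self-dual, Theorem~\ref{t:main} applies to $\K$ together with either enantiomorphic form of its dual. These pairs also have finite amalgams. Recall from \cite{HW} that a self-dual chiral polytope is \emph{properly} self-dual if its dualities preserve the two flag orbits, and \emph{improperly} self-dual if they interchange them.

\begin{proof}[Proof of Theorem~\ref{t:selfdual}]
Let $\delta$ be the automorphism $\rho_i\mapsto\rho_{d-i}$ of $W$. Since $\M$ is self-dual, $\delta(N_0)=N_0$. Write $\overline N=\rho_0N\rho_0$, and put
\[
N_1=N\cap\delta(N),\qquad N_2=N\cap\delta(\overline N).
\]
The inclusion (\ref{e:vertex}) holds for $\overline N$ too. Applying $\delta$, we see that $N_0\cap\G_F$ lies in both $\delta(N)$ and $\delta(\overline N)$. So the facet subgroup of $W^+/N_i$ is the group of $\K$, and the vertex-figure subgroup is the group of a form of $\K^*$.

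Suppose that $\alpha\in\G_F$ and $\beta\in\G_v$ agree modulo $N_i$. Their common image in $Q$ is a rotation in $\G(\M)$. After multiplying by an element of $\G_F\cap\G_v$, we may assume that $\alpha,\beta\in N_0$. Then $\beta\in N$ by (\ref{e:vertex}), and so $\alpha\in N\cap\G_F\le N_i$. By Lemma~\ref{l:polytope}, $W^+/N_i$ is the group of a finite chiral $(d+1)$-polytope $\Po_i$ with facets $\K$.

We have $\delta(N_1)=N_1$, so $\Po_1$ has a duality fixing the base flag and is properly self-dual. We have $\delta(N_2)=\rho_0N_2\rho_0$, so $\Po_2$ has a duality taking the base flag to an adjacent flag and is improperly self-dual. Varying $s$ gives infinitely many polytopes of each kind.
\end{proof}

\end{document}
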